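# Accessing power-law statistics when the missed events are unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwell times measured in single-particle tracking are distorted by the finite resolution and by the finite time window of the experiment. Existing corrections need a model of the undetected events, or at least their frequency. Here we show that this input can be dispensed with. We give the exact observed distribution for a two-state process of any age in which both states can be missed and missed events take a finite time. For a power-law dwell time, we prove that the exponent, the time scale and the fraction of missed events are recovered from $n$ recorded events with the optimal error $n^{-1/2}$, whatever the distribution of the other state. This holds as soon as the window exceeds the sum of the two dead times, and the threshold is sharp. Above the same threshold, any two analytic dwell-time distributions are determined uniquely by the record. If only the tail is known to be a power law, a noninteger exponent is still recovered at an algebraic rate from a fixed window, but the rate $n^{-1/2}$ is in general lost.

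## I. Introduction

Power-law dwell times are reported in systems as different as blinking quantum dots [1] and mRNA-protein (mRNP) complexes moving along dendrites [2]. When the probability density function (PDF) decays as $t^{-1-\alpha}$, the exponent decides whether the process ages and whether transport is anomalous [3]. Measuring it is difficult. Brief events escape detection, so that their neighbors merge, while long events do not fit in the observation window.

Durang, Ahn, Shim, Park and Jeon [4] proposed a formula for the PDF observed under both constraints and used it to fit $\alpha$. Their formula assumes that only one state is missed, that missed events are instantaneous, and that events start at a constant rate. In their application, the probability $P_r$ of missing an event comes from extrapolating a fitted run-time distribution below the resolution.

Each constraint also has its own literature. The window bias is well understood for stationary renewal processes [5,6], and survival analysis removes it without stationarity [7]. In ion-channel theory, the apparent dwell-time distribution under a dead time is known exactly for Markov [8,9] and semi-Markov [10] dynamics. The inverse problem is harder: even for two exponential states, matching moments usually gives two solutions, which further statistics must separate [11]. Recent corrections for dead times continue to rely on Markov kinetics [12,13]. Nonparametric methods for random sums reach optimal rates, but take the law of the number of merged events as known [14].

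In this work we solve the inverse problem when neither the frequency nor the durations of the missed events are known. To our knowledge, no uniqueness theorem or convergence rate was available in this setting.

Section II treats the resolution, the time window and their combination, and shows that the combined distortion can be inverted (Result 1). Section III applies the theory to power laws and gives an estimator, its accuracy and the limits of any estimator (Results 2 and 3). The longer derivations are in the Appendices. The work is analytical throughout.

## II. Theory

A particle alternates between states $S$ and $S'$, and all sojourns are independent. Sojourns in $S$ have the PDF $\psi\equiv\psi_S$. A hat denotes the Laplace transform, $*$ denotes convolution, and $\delta$ is the Dirac mass at zero. Quantities without a state label refer to $S$.

### A. Temporal-spatial resolution

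A sojourn in $S$ is detected if it lasts longer than a dead time $d\ge0$. A sojourn in $S'$ may be missed because it is too brief or because its displacement is too small. We assume only that a missed sojourn lasts at most $d'\ge0$. Let $\mu(du)$ be the probability that a sojourn in $S'$ is missed and has a duration in $du$, so that

$$P_r=\mu([0,d']),\qquad q=1-P_r>0 .$$

The recorded state changes only when a detected sojourn of the other state begins. The theory of Ref. [4] is the case $d=d'=0$, $\mu=P_r\delta$. The Lévy-walk simulations of that paper have $d=d'>0$.

Let $\psi^>$ be $\psi$ restricted to $t>d$, let $\rho$ be its mass, and set $\kappa=q/\rho$. An apparent $S$ event begins with a detected sojourn. It continues with $k\ge0$ pairs, each made of a missed $S'$ sojourn and an $S$ sojourn of any length, and it ends at a detected $S'$ sojourn. Its PDF therefore obeys

$$\hat\psi_{\rm reso}=\frac{\hat\psi^>}{\rho}\sum_{k\ge0}(\hat\mu\hat\psi)^k\,q=\frac{\kappa\,\hat\psi^>}{1-\hat\mu\hat\psi}.\tag{1}$$

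This is the time-interval-omission formula of Refs. [8–10]. For the cumulative distribution $F(t)=\int_0^t\psi_{\rm reso}$ it reads

$$F(t)-(\mu*\psi*F)(t)=\kappa\int_0^t\psi^> .\tag{2}$$

We also use the shifted PDFs $\phi(t)=\psi(t+d)/\rho$ and $g(t)=\psi_{\rm reso}(t+d)$ for $t\geq0$. They satisfy

$$\hat g=\frac{q\hat\phi}{1-\hat\mu\hat\psi}.\tag{3}$$

### B. Time window

The recorded state is available on $[0,T]$, after discarding the margins needed to confirm a switch. Let $M(x)$ be the mean number of apparent $S$ events per trajectory that start in $[0,x]$.

The duration of an apparent event is independent of its starting time. An event of duration $t$ is seen in full exactly when it starts in $[0,T-t]$. Summing over events, the mean number of complete events per trajectory and per unit duration is

$$h_{\rm obs}(t)=M(T-t)\,\psi_{\rm reso}(t).\tag{4}$$

This holds at any age and for any mixture of ages. Both $h_{\rm obs}$ and $M$ are counted directly in the data, so Eq. (4) gives $\psi_{\rm reso}(t)$ wherever $M(T-t)>0$. For a stationary process it reduces to the familiar weight $T-t$ [6].

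For estimation we use the reduced-sample device of survival analysis. Fix a follow-up time $\ell<T$ with $M(T-\ell)>0$, and retain every apparent $S$ event that starts in $[0,T-\ell]$, complete or not. Read independent trajectories one after another. Each event is retained on the basis of its past alone, so the first $n$ durations are independent with distribution $F$. Their empirical distribution $F_n$ is known on $[0,\ell]$.

Write $\|\cdot\|$ for the supremum norm on $[0,\ell]$. The inequality ${\rm Prob}(\|F_n-F\|>x)\le2e^{-2nx^2}$ [15] gives

$$\langle\|F_n-F\|^2\rangle\le 1/n.\tag{5}$$

### C. The combined effects and their inversion

Equations (1) and (4) give the exact PDF of the complete events,

$$\psi_{\rm obs}(t)=\frac{M(T-t)}{\cal N}\,{\cal L}^{-1}\!\left[\frac{\kappa\hat\psi^>}{1-\hat\mu\hat\psi}\right](t),\qquad 0\le t\le T,\tag{6}$$

where $\cal N$ is a normalization.

Equation (6) differs from Eq. (17) of Ref. [4] even under the assumptions made there. In place of $T-t$, that formula has the weight $\int_t^TF(u)\,du$, because it imposes the completion of the event twice. A Poisson process in a very short window decides between the two. A complete interval then comes from two independent uniform points, and its PDF is proportional to $T-t$, whereas the earlier formula gives $T^2-t^2$.

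The distortion described by Eq. (6) can be undone without a parametric model.

**Result 1.** *Suppose that sojourns in $S$ and $S'$ are missed exactly when they are shorter than $d>0$ and $d'>0$, respectively. Let $\psi_S$ and $\psi_{S'}$ be real-analytic on $[0,\infty)$. For any $\ell>d+d'$, the two apparent PDFs on $[0,\ell]$ determine $\psi_S$ and $\psi_{S'}$ at all times, including below the resolution and beyond the window.*

To show this, define

$$\hat x_S=\frac{\rho_{S'}\hat\phi_S}{1-\hat\psi_S\hat\psi_{S'}},\qquad \hat x_{S'}=\frac{\rho_{S}\hat\phi_{S'}}{1-\hat\psi_S\hat\psi_{S'}}.$$

Both functions are nonzero and analytic on $[0,\infty)$ by Appendix A. Here $q=\rho_{S'}$ and $\hat\mu=\hat\psi_{S'}-\rho_{S'}e^{-sd'}\hat\phi_{S'}$, so Eq. (3) becomes $\hat g_S\,(1+\kappa e^{-sd'}\hat x_{S'}\hat\psi_S)=\hat x_S$. In the time domain,

$$g_S(t)=x_S(t)-\kappa\,(g_S*x_{S'}*\psi_S)(t-d').\tag{7}$$

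This piecewise structure underlies the forward solutions of Refs. [9,10]. We use it in reverse.

The last term of Eq. (7) vanishes for $t<d'$. The data thus give $x_S$ on $[0,d')$, and hence everywhere by analyticity. Exchanging the states gives $x_{S'}$.

For small $u>0$, Eq. (7) now reads

$$x_S(d'+u)-g_S(d'+u)=(x_S*x_{S'}*\kappa\psi_S)(u),$$

and the left side is known because $\ell>d+d'$. A convolution of nonzero analytic functions is nonzero, as its leading Taylor term shows. The analytic solution $\kappa\psi_S$ is therefore unique, and normalization fixes $\kappa$. The same argument gives $\psi_{S'}$, which completes the proof.

The unresolved part of $\psi_S$ thus reappears as an echo in the apparent PDF just after $d+d'$. The echo is lost when missed events are treated as instantaneous. In that limit, an exponential PDF of rate $k$ becomes an exponential of rate $qk$, and $q$ and $k$ cannot be separated.

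Result 1 rests on analytic continuation and says nothing about sensitivity to noise. For power laws we can control that too.

## III. An application: the power-law exponent without calibration

Choose a class of candidate pairs $(\psi,\mu)$ that contains the true one and has $q\ge q_{\min}>0$. We minimize the residual of Eq. (2),

$$R(\psi,\mu)=\Big\|F_n-\mu*\psi*F_n-\kappa\int_0^{\,\cdot}\psi^>\Big\|,\tag{8}$$

to within $n^{-1/2}$, and mark fitted quantities with a tilde. For fixed $\psi$, the expression inside the norm is affine in $\mu$. The minimization over $\mu$ is therefore convex, and on a grid it is a linear program. The fit needs $d$ and $d'$, but no Laplace inversion, no age and no run-time distribution.

Let $F_c$ be the distribution predicted by a candidate. Its residual is $(\delta-\mu*\psi)*(F_n-F_c)$, so

$$q_{\min}\|F_n-F_c\|\le R\le2\|F_n-F_c\|.$$

Comparing the fit with the true pair gives $q_{\min}\|F_n-\tilde F\|\le2\|F_n-F\|+n^{-1/2}$. With Eq. (5),

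$$\langle\|\tilde F-F\|^2\rangle^{1/2}\le\frac{4}{q_{\min}\sqrt n}.\tag{9}$$

The difficulty is that $\mu$ has infinitely many degrees of freedom, which might compensate for a wrong exponent. Our main result excludes this for the power law used in Ref. [4],

$$\psi(t)=\frac{\alpha\tau_0^\alpha}{(t+\tau_0)^{1+\alpha}}.\tag{10}$$

**Result 2.** *Let $\psi$ be given by Eq. (10). Let $\theta=(\alpha,\tau_0,P_r)$ range over a compact box $K\subset(0,\infty)^2\times(0,1)$ with nonempty interior, and let $\mu$ be any positive measure of mass $P_r$ on $[0,d']$.*

*(a) If $\ell>d+d'$, there is a constant $C=C(K,d,d',\ell)$ such that any two models satisfy*

$$|\theta_1-\theta_2|\le C\,\|F_1-F_2\|.\tag{11}$$

*Consequently $\langle|\tilde\theta-\theta|^2\rangle^{1/2}\le4C/(q_{\min}\sqrt n)$ for every $n$, uniformly in $\mu$ and in the age. Moreover, $\tilde\mu$ converges weakly to $\mu$ in probability.*

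*(b) Under the same condition, one explicit correction step, Eq. (B8), makes the estimate asymptotically Gaussian, with a covariance that can be estimated from the data.*

*(c) The rate and the threshold are sharp. No estimator based on $n$ durations has a worst-case error in $\alpha$ of smaller order than $n^{-1/2}$, even if $\mu$ is known. If $\ell<d+d'$, there are models with different $\alpha$ and the same $F$ on $[0,\ell]$.*

The derivation is in Appendix B. Equation (10) prescribes $\psi$ at all times, while often only the tail is believed to be a power law. Appendix C treats that case.

**Result 3.** *Let $\psi(t)=c\,(t+\tau_0)^{-1-\alpha}$ for $t>t_c$, with $t_c\ge d$ known. Let $\psi$ be arbitrary on $[0,t_c]$ and $\mu$ arbitrary on $[0,d']$. Let $(\alpha,c,\tau_0,P_r)$ range over a compact box in $(0,\infty)^3\times(0,1)$ whose range of $\alpha$ contains no integer.*

*(a) If $\ell>2t_c+d'$, there are constants $C$ and $0<\gamma\le1$ such that any two models satisfy*

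$$|\alpha_1-\alpha_2|\le C\,\|F_1-F_2\|^\gamma.\tag{12}$$

*The fit over this class therefore has a root-mean-square error $O(n^{-\gamma/2})$ in $\alpha$.*

*(b) Suppose that $d'>0$, that $t_c\ge2d+d'$, and that the box has an interior point with $c=\alpha(\tau_0+d)^\alpha$. For every finite $\ell$ and every estimator based on $F_n$ on $[0,\ell]$, the worst-case root-mean-square error in $\alpha$, multiplied by $\sqrt n$, tends to infinity.*

The mRNP experiment of Ref. [4] has a window of 60 s and a resolution of about 1 s. With $d=d'=1$ s, Result 2 applies for any follow-up time above 2 s. The value $P_r\simeq0.45$, an input in that analysis, becomes an output that can be checked. If Eq. (10) is trusted only beyond a few seconds, Result 3 still guarantees convergence, but rules out uniform error bars of order $n^{-1/2}$. We have not reanalyzed these data.

In summary, a finite resolution and a finite window do not hide a power-law exponent, even when the missed events and the age of the process are unknown. Our results assume independent sojourns, a sharp dead time and continuously measured durations. The constants $C$ and $\gamma$ are not explicit, and $C$ may be large for short windows. For a given data set, the covariance of Result 2(b) is the practical measure of precision.

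## Appendix A: Convolutions of analytic functions

Let ${\cal A}$ be the set of measures $a\delta+u(t)\,dt$ on $[0,\infty)$ with $u$ real-analytic on $[0,\infty)$. On a thin convex complex neighborhood of any interval $[0,b]$,

$$(u_1*u_2)(t)=t\int_0^1u_1(ty)\,u_2(t-ty)\,dy$$

is analytic. If $|u|\le C$ there, induction gives $|u^{*k}(t)|\le C^k|t|^{k-1}/(k-1)!$.

Hence $\cal A$ is closed under convolution, and every element with $a\ne0$ has a convolution inverse in $\cal A$, given by a geometric series. The same estimates preserve analytic dependence on parameters and exponential bounds on the real axis.

## Appendix B: Derivation of Result 2

From here on, $\tau=\tau_0$ and $p=P_r$. We set $L=\ell-d$ and $G(t)=F(t+d)$.

### 1. The branch cut

Cut representations of this kind are used for Pareto sums in ruin theory [16]. Equation (10) is a mixture of exponentials, so $\hat\psi(s)=f(s\tau)$ and $\hat\phi(s)=f(s(\tau+d))$, where

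$$f(z)=\int_0^\infty\frac{m(y)\,dy}{y+z},\qquad m(y)=\frac{y^\alpha e^{-y}}{\Gamma(\alpha)},\qquad z\,\partial_zf=(\alpha+z)f-\alpha.\tag{B1}$$

The last relation follows from $f=\alpha z^\alpha e^z\Gamma(-\alpha,z)$. At $s=-\lambda+i0$ with $\lambda>0$,

$$I_\psi\equiv-{\rm Im}\,\hat\psi=\pi m(\lambda\tau),\qquad I_\phi\equiv-{\rm Im}\,\hat\phi=\pi m(\lambda(\tau+d)).\tag{B2}$$

Since ${\rm Im}f<0$ in the upper half-plane and on the cut, $f$ has no zeros there.

Rotate the contour in Eq. (B1) to $\arg y=\pi/4$, where $|y+z|\ge\max(|y|,|z|)/\sqrt2$ for ${\rm Im}\,z\ge0$. Dominated convergence gives $f\to1$ and $\partial_\alpha f\to0$ as $z\to0$. Expanding $1/(y+z)$ gives

$$\alpha/f=z+\alpha+1-(\alpha+1)/z+O(z^{-2}),\qquad z\to\infty.\tag{B3}$$

These limits hold on the cut as well. Finally, $\hat\mu$ is entire and $\hat\mu(-\lambda)\ge p>0$.

### 2. Eliminating the missed events

For two models, define the distribution $\Lambda$ and the measure $V$ by

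$$\hat\Lambda=\frac1{\hat\psi_2}\left[1-\frac{q_2\hat\phi_2}{q_1\hat\phi_1}(1-\hat\mu_1\hat\psi_1)\right],\qquad \hat V=\frac{(1-\hat\mu_1\hat\psi_1)(1-\hat\mu_2\hat\psi_2)}{q_1\,(s\hat\phi_1)(s\hat\psi_2)}.$$

Thus $\Lambda$ is the measure of missed events that model 2 would need in order to imitate model 1. Subtracting Eq. (3) for the two models gives

$$\Lambda-\mu_2=\partial_t^3\,[V*(G_1-G_2)].\tag{B4}$$

Because $\psi(0)$ and $\phi(0)$ are positive, $s\hat\psi$ and $s\hat\phi$ are transforms of invertible elements of $\cal A$. This has two consequences.

First, the total variation of $V$ on $[0,L]$ is bounded uniformly over all pairs of models.

Second, $\Lambda=\partial_tA+\mu_1*B$ with $A,B\in\cal A$, where

$$\hat A=\frac{1}{s\hat\psi_2}\left(1-\frac{q_2\hat\phi_2}{q_1\hat\phi_1}\right),\qquad\hat B=\frac{q_2\hat\phi_2\hat\psi_1}{q_1\hat\phi_1\hat\psi_2}.$$

So $\Lambda$ is an analytic function on $t>d'$, where $\mu_2$ vanishes. On compact subsets of that region, $\Lambda$ and its derivatives in $\theta_2$ depend continuously on $(\theta_1,\theta_2,\mu_1)$, with weak convergence for $\mu_1$. If $\theta_2=\theta_1$, then $\Lambda=\mu_1$.

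Suppose that Eq. (11) fails. Then there are pairs of models with

$$\|F_1-F_2\|/|\theta_1-\theta_2|\to0.$$

By compactness, we may assume that the $\theta_i$ converge, that the $\mu_i$ converge weakly, and that $(\theta_2-\theta_1)/|\theta_2-\theta_1|$ tends to a unit vector $v$. The limits of $\theta_1$ and $\theta_2$ are either distinct or equal. We exclude both cases.

### 3. Distinct limits

In the limit, Eq. (B4) gives $\Lambda=\mu_2$ for $t<L$. Since $L>d'$, analyticity extends this to all $t$, and so $\hat g_1=\hat g_2$. It remains to show that $\hat g$ determines $\theta$.

Continue $H=1/\hat g$ through the upper half-plane to the cut. Writing $\psi_R$ and $\phi_R$ for the real parts of $\hat\psi$ and $\hat\phi$ there,

$$\begin{aligned}q|\hat\phi|^2\,{\rm Im}H&=\hat\mu I_\psi\phi_R+(1-\hat\mu\psi_R)I_\phi,\\ q|\hat\phi|^2\,{\rm Re}H&=(1-\hat\mu\psi_R)\phi_R-\hat\mu I_\psi I_\phi.\end{aligned}\tag{B5}$$

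As $\lambda\to0$, the first line is asymptotic to $pI_\psi+qI_\phi$, hence to a positive multiple of $\lambda^\alpha$. This fixes $\alpha$.

Now let $\lambda\to\infty$, so that $\psi_R\sim-\alpha/(\lambda\tau)$ and $\phi_R\sim-\alpha/[\lambda(\tau+d)]$.

If $d=0$, the first line equals $I_\psi$, and $-\lambda^{-1}\ln{\rm Im}H\to\tau$.

If $d>0$, then $I_\phi/I_\psi=O(e^{-\lambda d})$ and

$$\frac{{\rm Im}H}{{\rm Re}H}\sim\frac{I_\psi}{1/\hat\mu+|\psi_R|}.$$

The denominator lies between a multiple of $1/\lambda$ and a constant. The exponential decay rate of this ratio is therefore $\tau$, whatever $\mu$ is.

The two models thus share $\psi$ and $\phi$, and $(1/\hat\psi-\hat\mu_1)/q_1=(1/\hat\psi-\hat\mu_2)/q_2$. Taking imaginary parts on the cut gives $q_1=q_2$. Hence $\theta_1=\theta_2$, a contradiction.

### 4. Equal limits

Let a dot denote the derivative with respect to $\theta_2$ along $v$ at the common limit, and let $\mu$ be the limit of $\mu_1$. Divide Eq. (B4) by $|\theta_2-\theta_1|$ and test it against smooth functions supported in $(d',L)$. In the limit, $\dot\Lambda=0$ there, and hence for all $t>d'$.

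So $\dot\Lambda$ is a real distribution of compact support. Its transform is entire and real on the real axis. By differentiation, that transform is $-E$, where

$$E=\hat\mu\,w_\psi+(X-\hat\mu)\,w_\phi,\qquad X=\frac1{\hat\psi},\quad w_\psi=\frac{\dot{\hat\psi}}{\hat\psi},\quad w_\phi=\frac{\dot q}{q}+\frac{\dot{\hat\phi}}{\hat\phi}.$$

Therefore ${\rm Im}E=0$ on the cut.

As $\lambda\to0$, Eq. (B2) and the limits of $f$ give

$${\rm Im}E=-\dot\alpha\,(pI_\psi+qI_\phi)\ln\lambda+o(\lambda^\alpha|\ln\lambda|).$$

Hence $\dot\alpha=0$. The differential equation in Eq. (B1) then gives

$$w_\psi=\dot\tau\Big[s+\frac{\alpha}{\tau}(1-X)\Big],\qquad w_\phi=\frac{\dot q}q+\dot\tau\Big[s+\frac{\alpha}{\tau+d}\Big(1-\frac1{\hat\phi}\Big)\Big].$$

Dividing ${\rm Im}E=0$ by ${\rm Im}X>0$, we obtain

$${\rm Re}\,w_\phi-\frac{\alpha\dot\tau}{\tau}\hat\mu=\frac{\alpha\dot\tau}{\tau+d}\,\frac{I_\phi|\hat\psi|^2}{I_\psi|\hat\phi|^2}\,({\rm Re}X-\hat\mu).\tag{B6}$$

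For $\lambda\to\infty$, Eq. (B3) gives

$${\rm Re}\,w_\phi=\frac{\dot q}{q}-\frac{\dot\tau}{\tau+d}\left[1+\frac{\alpha+1}{\lambda(\tau+d)}+O(\lambda^{-2})\right].\tag{B7}$$

There are three cases.

- If $d=0$, Eq. (B6) reads ${\rm Re}\,w_\phi=(\alpha\dot\tau/\tau)\,{\rm Re}X$. The left side is bounded and ${\rm Re}X$ is not, so $\dot\tau=0$.
- If $d>0$ and $\mu$ has mass away from zero, then $\hat\mu(-\lambda)\to\infty$. The right side of Eq. (B6) is $O(e^{-\lambda d}(\lambda+\hat\mu))$, and division by $\hat\mu$ gives $\dot\tau=0$.
- If $d>0$ and $\mu=p\delta$, the right side is exponentially small. The $1/\lambda$ term of Eq. (B7) must vanish, so again $\dot\tau=0$.

Equation (B6) now gives $\dot q=0$. Thus $v=0$, a contradiction, and Eq. (11) is proved.

With model 1 fixed, $\|F_1-F_2\|\to0$ implies $\theta_2\to\theta_1$, so that $\Lambda\to\mu_1$. Equation (B4) then gives $\mu_2\to\mu_1$ weakly. Together with Eq. (9), this proves part (a).

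### 5. Error bars

We use the one-step method of semiparametric statistics [17]. Fix a smooth nonzero function $\omega\ge0$ with compact support in $(d',L)$. Evaluate $V$ and $\Lambda_j=\partial\Lambda/\partial\theta_{2,j}$ with both models equal to the true one, and set

$$Q_{jk}=\int\omega\,\Lambda_j\Lambda_k\,dt,\qquad{\cal J}_j[u]=-\int(V*u)\,\partial_t^3(\omega\Lambda_j)\,dt.$$

Step 4 shows that the three analytic functions $\Lambda_j$ are linearly independent, so $Q$ is invertible. Let $\tilde Q$ and $\tilde{\cal J}$ be the same objects computed at the fitted model. With $G_n(t)=F_n(t+d)$, define

$$\theta^*=\tilde\theta-\tilde Q^{-1}\tilde{\cal J}[G_n-\tilde G].\tag{B8}$$

By part (a), $\tilde\mu*\tilde\psi\to\mu*\psi$ in $L^1$, in probability. Hence $\tilde Q\to Q$, and $\tilde{\cal J}\to{\cal J}$ in operator norm. Now test Eq. (B4) against $\omega\Lambda_j$, with the truth as model 1 and the fit as model 2. Since $\|\tilde F-F\|$ and $\tilde\theta-\theta$ are $O_P(n^{-1/2})$,

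$${\cal J}[G-\tilde G]=Q(\tilde\theta-\theta)+o_P(n^{-1/2}).$$

It follows that

$$\theta^*-\theta=-Q^{-1}{\cal J}[G_n-G]+o_P(n^{-1/2}).$$

The leading term is a mean of $n$ independent, identically distributed, bounded and centered vectors. So $\sqrt n(\theta^*-\theta)$ is asymptotically Gaussian. Its covariance is consistently estimated by the sample covariance of the vectors $\tilde Q^{-1}\tilde{\cal J}[\mathbf 1_{\{\,\cdot\,\ge t_i-d\}}]$, where the $t_i$ are the retained durations. This proves part (b).

### 6. Sharpness

We use the two-point bound [18]: if two laws of the whole sample have Kullback-Leibler divergence at most $b$, every estimator has a root-mean-square error of at least $c_b|\alpha_1-\alpha_2|$ under one of them, with $c_b>0$ depending only on $b$.

Vary $\alpha$ alone and put $r=\alpha_2/\alpha_1$. Under Eq. (10), $\ln(1+t/\tau)$ is exponential with rate $\alpha$, and the same holds for $\phi$ with $\tau+d$ in place of $\tau$. Each $S$ sojourn thus contributes a divergence $r-1-\ln r$. An apparent event contains $1/q$ such sojourns on average, and merging them cannot increase the divergence. Choosing $|r-1|=n^{-1/2}$ keeps the total bounded and proves that the rate is optimal.

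For the threshold, the case $\ell\le d$ is trivial, so let $0<L<d'$. Take $\theta_1$ in the interior of $K$ and $\mu_1$ uniform on $[0,d']$. For $\alpha_2\neq\alpha_1$ near $\alpha_1$, choose $\tau_2$ and $q_2$ so that $(1+\alpha)/(\tau+d)$ and $q\alpha/(\tau+d)$ are unchanged.

Then $q_1\phi_1-q_2\phi_2$ and its first derivative vanish at zero. If $k$ denotes its second derivative,

$$\hat\Lambda=\frac{\hat k}{q_1(s\hat\phi_1)(s\hat\psi_2)}+\hat\mu_1\hat B.$$

So $\Lambda$ is a continuous function on $[0,L]$, and it tends uniformly to $p_1/d'$ as $\alpha_2\to\alpha_1$. For $\alpha_2$ close enough, it is positive and its mass on $[0,L]$ is less than $p_2$. Let $\mu_2=\Lambda$ on $[0,L]$, and place the remaining mass in $(L,d']$. Since $V$ has a convolution inverse, Eq. (B4) gives $G_1=G_2$ on $[0,L]$. This proves part (c).

## Appendix C: Derivation of Result 3

For two models, define

$$\hat\Delta=\kappa_1\hat\psi_1^>(1-\hat\mu_2\hat\psi_2)-\kappa_2\hat\psi_2^>(1-\hat\mu_1\hat\psi_1).\tag{C1}$$

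By Eq. (1),

$$\Delta=(\delta-\mu_1*\psi_1)*(\delta-\mu_2*\psi_2)*(\psi_{{\rm reso},1}-\psi_{{\rm reso},2}).\tag{C2}$$

### 1. Upper bound

We read the exponent from the phase that a power law acquires when $t$ circles infinity. Let $\epsilon=\|F_1-F_2\|$. By Eq. (C2), the primitive $D(t)=\int_0^t\Delta$ satisfies $|D|\le4\epsilon$ on $[0,\ell]$.

Let $\Pi_i$ be the distribution supported on $[-\tau_i,\infty)$ with transform $c_i\Gamma(-\alpha_i)s^{\alpha_i}e^{s\tau_i}$. It equals $c_i(t+\tau_i)^{-1-\alpha_i}$ for $t>-\tau_i$. The differences

$$\sigma_i=\psi_i-\Pi_i,\qquad\sigma_i^>=\psi_i^>-\Pi_i$$

are supported in $[-\tau_{\max},t_c]$ and have total masses $1$ and $\rho_i$. They form a bounded family of distributions of fixed order, because $\alpha$ stays away from the integers. The $\kappa_i$ are bounded because the tail mass is bounded below.

Expand Eq. (C1) in these pieces. For $t>2t_c+d'$ the terms containing no $\Pi_i$ vanish. What remains is $\Delta=\Delta_1+\Delta_2+\Delta_3$, where

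$$\Delta_1=\Pi_1*\beta,\qquad\beta=\kappa_1(\delta-\mu_2*\sigma_2)+\kappa_2\,\mu_1*\sigma_2^>,$$

$$\Delta_3=(\kappa_2\mu_1-\kappa_1\mu_2)*\Pi_1*\Pi_2,$$

and $-\Delta_2$ is $\Delta_1$ with the models exchanged. Here $\Pi_1*\Pi_2$ is a bounded multiple of $(t+\tau_1+\tau_2)^{-1-\alpha_1-\alpha_2}$ for $t>-\tau_1-\tau_2$.

Each $\Delta_j$ is thus a power convolved with a compactly supported distribution. It continues analytically to the universal cover of $\mathbb C\setminus[-2\tau_{\max},2t_c+d']$, with bounds on compact sets that are uniform over the models. The same is true of $D$. One counterclockwise turn multiplies the three terms by $\zeta_1$, $\zeta_2$ and $\zeta_1\zeta_2$, where $\zeta_i=e^{-2\pi i\alpha_i}$.

The two-constants theorem [19] states that an analytic function bounded by $b_0$ in a domain, and by $b_1\le b_0$ on a segment in it, is bounded on a compact subset by $b_1^\gamma b_0^{1-\gamma}$. The exponent $\gamma>0$ depends only on the geometry.

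Apply this to $D$, with a segment inside $(2t_c+d',\ell)$, and then use Cauchy's estimate for the derivative. We obtain $|\Delta|\le C\epsilon^\gamma$ along a fixed large circle traversed three times. If $\Delta^{[k]}$ is the value after $k$ extra turns, then

$$\Delta^{[2]}-\zeta_2(1+\zeta_1)\Delta^{[1]}+\zeta_1\zeta_2^2\,\Delta^{[0]}=\zeta_1(\zeta_1-\zeta_2)(1-\zeta_2)\,\Delta_1.\tag{C3}$$

The function $t^{1+\alpha_1}\Delta_1(t)$ is single-valued outside the circle. Its limit at infinity is

$$c_1\hat\beta(0)=c_1q_2(\kappa_1+p_1)\ge c_1q_2.$$

By the maximum principle, $|\Delta_1|$ exceeds a fixed positive constant somewhere on the circle. Also, $|1-\zeta_2|$ is bounded below, and $|\zeta_1-\zeta_2|$ is at least a fixed multiple of $|\alpha_1-\alpha_2|$. Equation (C3) therefore gives Eq. (12). The rate follows from Eq. (9) and Jensen's inequality.

### 2. Lower bound

A longer follow-up only adds information, so we may assume $\ell>t_c$. As the base model, take $\psi(t)=\alpha(\tau+d)^\alpha(t+\tau)^{-1-\alpha}$ for $t>d$ and zero otherwise, with $\mu$ uniform on $[0,d']$.

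Put $W=\psi*\psi$. Call a continuous function $\nu$ on $[0,d']$ admissible if

$$\int\nu=0,\qquad\int_{t_c}^\infty\nu*W=0.$$

We first show that the functions $\nu*W$, with $\nu$ admissible, are dense in $L^2(t_c,\ell)$. Let $\chi$ be orthogonal to all of them, and extend it by zero beyond $\ell$. Then there are constants $a_1,a_2$ such that

$$\int_{t_c}^\infty[\chi(t)+a_1]\,W(t-u)\,dt=a_2,\qquad0<u<d'.$$

The function $\hat\phi^2$ is bounded and $O(s^{-2})$ in the cut plane. Collapsing the inversion contour onto the cut gives, for $t>2d$,

$$W(t)=\int_0^\infty e^{-\lambda(t-2d)}m_2(\lambda)\,d\lambda,\qquad m_2=\frac2\pi I_\phi\,\phi_R.$$

With $Z(\lambda)=\int_{t_c}^\infty(\chi+a_1)e^{-\lambda t}dt$, the orthogonality condition becomes

$$\int_0^\infty e^{\lambda(u+2d)}\,m_2(\lambda)Z(\lambda)\,d\lambda=a_2.$$

This integral is analytic for all $u<d'$, because $m_2=O(\lambda^\alpha)$, $|Z|\le Ce^{-\lambda t_c}(1+1/\lambda)$ and $t_c\ge2d+d'$. Letting $u\to-\infty$ gives $a_2=0$. Uniqueness of the Laplace transform then gives $m_2Z=0$.

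Since $m_2\ne0$ for small $\lambda$ and $Z$ is analytic, $Z$ vanishes identically. Hence $\chi+a_1=0$ on $(t_c,\infty)$. The region $t>\ell$ forces $a_1=0$, so $\chi=0$, and density follows.

We now perturb the base model. Set $\mu_\epsilon=\mu+\epsilon\nu$ and

$$\psi_\epsilon=\begin{cases}\psi-\epsilon\,\nu*W,&t\le t_c,\\ c_\epsilon(t+\tau)^{-1-\alpha-\epsilon},&t>t_c,\end{cases}$$

where $c_\epsilon$ keeps the tail mass fixed. Admissibility preserves the normalization and $P_r$. Positivity holds for small $\epsilon$, since $\nu*W$ vanishes below $2d$. The perturbed model thus belongs to the class, and Eq. (C1) gives

$$\Delta=q\,[\psi_\epsilon-\psi+\epsilon\,\nu*\psi*\psi_\epsilon].$$

This is $O(\epsilon^2)$ on $[0,t_c]$. On $(t_c,\ell]$ it equals $q\epsilon(\xi+\nu*W)+O(\epsilon^2)$, where $\xi=\partial_\epsilon\psi_\epsilon|_{\epsilon=0}$ does not depend on $\nu$. Given any $\eta>0$, density provides a $\nu$ with $\|\xi+\nu*W\|_{L^2(t_c,\ell)}\le\eta$.

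By Eq. (C2), the two apparent PDFs differ in $L^2(0,\ell)$ by at most $q^{-2}\|\Delta\|_{L^2(0,\ell)}$. Both vanish below $d$. The apparent PDF of the base model is bounded below on $(d,\ell]$ and has positive mass beyond $\ell$. The $\chi^2$ divergence between the laws of one duration censored at $\ell$, which bounds their Kullback-Leibler divergence, is therefore at most $C[\eta\epsilon+O(\epsilon^2)]^2$, with $C$ independent of $\eta$.

Take $\epsilon=1/(\eta\sqrt n)$. For large $n$, the divergence of the whole sample is at most $2C$. The two-point bound gives an error of at least $c_{2C}/(\eta\sqrt n)$. Since $\eta$ is arbitrary, part (b) follows.
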